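# Recurrent Spiking Networks: Convergence of the Exact Loop Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The loop expansion describes a weakly coupled, noisy network of spiking neurons as a sum over synaptic paths. Its original form linearizes the spike probability function. We keep every nonlinear term and prove that the resulting series converges. For neurons with Gaussian membrane noise, held at threshold on average, it suffices that the spectral norm of the weight matrix be less than one eighth of the noise amplitude. The error bound is geometric and does not depend on the network size, the wiring, the postsynaptic potential or the time. The criterion admits dense networks of $N$ neurons with signed weights of order $N^{-1/2}$, where criteria based on absolute weights require order $N^{-1}$. We determine exactly which odd analytic spike probability functions admit such a bound. The logistic function does not. For it we find the sharp radius of convergence in terms of absolute weights, and a resummation that converges for arbitrary inputs throughout the range predicted by the linear theory.

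## I. INTRODUCTION

A recorded neuron is influenced by its neighbors, and through them by its own earlier spikes. To interpret a recording, one would like to calculate these influences from the synaptic weights and to know the error of the calculation.

Roberts [1] proposed a series for this purpose, the loop expansion, whose terms are chains of synaptic links. The series is geometric because the spike probability function is first replaced by its tangent. Its sum is therefore the activity of a linear model. Linear path expansions have since been developed for general connectivity [2,3], and field theory has supplied the nonlinear diagrams [4,5]. These nonlinear series are formal. In dense networks, control of the sum over diagrams as the network grows is taken as an assumption [6].

Rigorous results on stability and analyticity generally bound the sum of the *absolute* weights onto each neuron or spin [7–10]. Such a bound ignores cancellation between excitation and inhibition. For equilibrium spin systems, spectral conditions are known to give rapid mixing [11,12], and convergent series are known for random spin glasses [13]. Those results concern Gibbs distributions, which do not describe networks with asymmetric synapses and memory.

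The present article proves that the exact loop expansion converges under a condition on the spectral norm of the *signed* weights (Results 3 and 4). To our knowledge, no convergence result of this kind was previously available for a nonlinear, non-equilibrium network. The proof represents the network, even at complex coupling, as an average over Gaussian networks of uniformly bounded covariance.

The next two subsections define the model. Section II obtains the exact diagrams and settles their convergence for logistic neurons. Section III proves the main result, and Section IV discusses its uses and limits. The Appendix treats other spike probability functions.

### A. Network of spike response neurons

Time is discrete, and $S_i(t)\in\{0,1\}$ records whether neuron $i$ spikes at step $t$. The membrane potential is

$$V_i(t)=U_i(t)+z\sum_{j}\sum_{t'<t}w_{ij}\,\epsilon(t-t')\left[S_j(t')-\tfrac12\right].\tag{1}$$

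The postsynaptic-potential kernel $\epsilon$ is nonnegative and sums to one. The background input $U_i$ absorbs the constant part of the synaptic drive. The parameter $z$ counts synaptic links, and its physical value is $1$.

Given the past, neurons spike independently with probability

$$P_i(t)=\tfrac12\left[1+\phi\big((V_i(t)-\theta)/\sigma\big)\right].\tag{2}$$

A *Gaussian neuron* has threshold $\theta$ and membrane noise of standard deviation $\sigma$, so $\phi(x)=\operatorname{erf}(x/\sqrt2)$. A *logistic neuron* has $\phi=\tanh$ and $\sigma=2/\mu$, where $\mu$ is the noise parameter of Ref. [1]. That article uses the logistic neuron as an approximation to the Gaussian one.

We start the network at time $-T$ with no earlier history and follow it over a finite window. A pair $v=(i,t)$ is called a *site*, and sites are ordered by time, with ties broken arbitrarily. Put $s_v=2S_v-1$. The argument of $\phi$ is then

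$$x_v=h_v+z\sum_{v'<v}J_{vv'}s_{v'},\qquad h_v=\frac{U_v-\theta}{\sigma},\qquad J_{(i,t),(j,t')}=\frac{w_{ij}\,\epsilon(t-t')}{2\sigma}.\tag{3}$$

Ensemble averages are

$$\langle f\rangle=\sum_s f(s)\prod_v\tfrac12\left[1+s_v\phi(x_v)\right].\tag{4}$$

This finite sum also defines $\langle f\rangle$ for complex couplings, away from any poles of $\phi$. By the *stationary state* we mean the limit $T\to\infty$.

### B. Fixed point and coupling strength

When $h=0$, every neuron has mean spike probability $\hat p=1/2$. We call this the *symmetric point*. It is where the linear loop gain $\mu w\hat p(1-\hat p)$ of Ref. [1] is largest.

We use two measures of coupling,

$$\Lambda=\frac1{2\sigma}\max_i\sum_j|w_{ij}|,\qquad g=\frac{\|w\|}{2\sigma}.\tag{5}$$

For a matrix, $\|\cdot\|$ is the largest singular value. For a vector, $|\cdot|$ is the Euclidean length, and dot products involve no complex conjugation. Since $\epsilon$ sums to one, the absolute row sums of $J$ are at most $\Lambda$, and $\|J\|\le g$.

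## II. PAIR OF COUPLED NEURONS AND THE EXACT SERIES

Consider two logistic neurons at the symmetric point, with $w_{12}=-w_{21}$ and a kernel that lasts one time step. Each neuron has a single input, so $\langle s_1(t+2k)s_1(t)\rangle=(-\tanh^2z\Lambda)^k$. The summed autocorrelation is

$$\sum_{k\ge0}\langle s_1(t+2k)s_1(t)\rangle=\frac1{1+\tanh^2z\Lambda}.\tag{6}$$

Linearization gives $1/(1+z^2\Lambda^2)$, whose series converges for $\Lambda<1$. The exact function has poles at $z\Lambda=\pm i\pi/4$. Thus the nonlinear terms change both the sum and its radius of convergence.

### A. Diagrammatic methods

For a set $A$ of sites, let $s_A=\prod_{v\in A}s_v$, and let $v$ be the last site in $A$. Summing Eq. (4) over $s_v$ and all later sites replaces $s_v$ by $\phi(x_v)$. Hence, as a power series in $z$,

$$\langle s_A\rangle=\sum_{n\ge0}\frac{\phi^{(n)}(h_v)}{n!}z^n\sum_{v_1,\dots,v_n}J_{vv_1}\cdots J_{vv_n}\,\langle s_{A\setminus v}\,s_{v_1}\cdots s_{v_n}\rangle.\tag{7}$$

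A *diagram* is built by repeating three steps until no factor remains:

1. Remove the last factor $s_v$ and choose $n\ge0$, with weight $\phi^{(n)}(h_v)/n!$.
2. Draw $n$ links to earlier sites $v'$, each with weight $zJ_{vv'}$ and a new factor $s_{v'}$.
3. Cancel repeated factors using $s_{v'}^2=1$.

The *exact loop expansion* is the sum of all diagrams, ordered by the number of links. Keeping only $n\le1$, and evaluating the slope at $0$, leaves the chains of Ref. [1]:

$$\langle s\rangle\approx\sum_K\big(z\phi'(0)J\big)^K\phi(h).\tag{8}$$

A diagram with $K$ links takes at most $|A|+K$ rounds. The diagrams of order $K$ therefore have total absolute weight at most $\Lambda^K$ times a number depending only on $|A|$, $K$ and $\phi$. The starting time only restricts which sites may occur, so each coefficient converges as $T\to\infty$. All bounds below are independent of $T$ and consequently pass to the stationary state.

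### B. Radius of convergence for logistic neurons

The pair in Eq. (6) is the worst case.

**Result 1.** *For any logistic network at the symmetric point with $\Lambda<\pi/4$, truncating the series for $\langle s_A\rangle$ after $K$ links gives an error of at most $(4\Lambda/\pi)^{K+1}$. The constant $\pi/4$ is optimal.*

The absolute Taylor coefficients of $\tanh$ are those of $\tan$. If $|z|\Lambda\le\pi/4$, the choices in one round have total absolute weight at most $\tan(|z|\Lambda)\le1$. By induction on the last site, all diagrams together have absolute weight at most $1$, which gives the error bound.

For the pair, the correlations $(-\tanh^2z\Lambda)^k$ are unbounded in $k$ on any larger disc, and the series for their sum diverges when $\Lambda>\pi/4$.

### C. Stimulation effects

Resummation recovers the whole range $\Lambda<1$, even under arbitrary stimulation. Define

$$\Omega=\{\zeta\in\mathbb C:\ |\zeta|<1,\ |\operatorname{Im}\zeta|<(1-|\zeta|)^2/24\}.$$

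**Result 2.** *For any logistic network and any real input $h$, the average $\langle s_A\rangle$ is analytic for $z\Lambda\in\Omega$ and satisfies*

$$|\langle s_A\rangle|\le(13/12)^{|A|}.\tag{9}$$

Barvinok and Barvinok [10] found a region of similar shape for the equilibrium Ising model.

To prove Eq. (9), put $\eta=1-|z|\Lambda$, $y=|\operatorname{Im}z|\Lambda$ and $r=\eta/12$. Let $D_vf=\frac12(f|_{s_v=1}-f|_{s_v=-1})$ and $D_B=\prod_{v\in B}D_v$, and define

$$|f|_B=\max_s|D_Bf|,\qquad \|f\|_r=\sum_Br^{|B|}|f|_B.$$

If $v$ is the last site on which $f$ depends, write $f=f_0+s_vf_1$. Then $f'=f_0+\phi_vf_1$, with $\phi_v=\tanh x_v$, has the same average.

Let $d$ be the largest distance of $\phi_v$ from $[-1,1]$. For $\tau\in[-1,1]$, the quantity $D_Bf_0+\tau D_Bf_1$ is a convex combination of values of $D_Bf$. The discrete product rule therefore gives, for $v\notin B$,

$$|f'|_B\le|f|_B+d\,|f_1|_B+\sum_{\emptyset\ne B'\subseteq B}|\phi_v|_{B'}\,|f_1|_{B\setminus B'}.$$

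Summing over $B$, we obtain

$$\|f'\|_r\le\|f\|_r+(d+\psi-r)\|f_1\|_r,\qquad\psi=\sum_{B\ne\emptyset}r^{|B|}|\phi_v|_B.\tag{10}$$

On the strip $|\operatorname{Im}x|\le y\le1/24$ we have $|\tanh'x|\le\sec^2y\le1+y$, and so $d\le y\sec^2y\le1.01y$. Because $|\tanh|\le1$ for $|\operatorname{Im}x|\le\pi/4$, Cauchy's estimate also gives $|\tanh^{(k)}x|\le2^kk!$. Each $D_B\phi_v$ is an average of a mixed derivative over a cube, whence

$$\psi\le(1+y)(1-\eta)r+\sum_{k\ge2}(2r)^k\le r+yr-0.6\,\eta r.$$

It follows that $d+\psi-r\le1.1y-\eta^2/20\le0$. Eliminating sites thus never increases the norm. We begin with $\|s_A\|_r=(1+r)^{|A|}$ and end with the constant $\langle s_A\rangle$, which proves Eq. (9).

We now re-expand in the standard way [14]. The region $\Omega$ is star shaped, so there is a conformal map $\Psi$ from the unit disc onto it with $\Psi(0)=0$. Substitute $z\Lambda=\Psi(\omega)$. The coefficient of $\omega^K$ is a linear combination of loop coefficients of order at most $K$, and it is bounded by Eq. (9). The new series converges geometrically to the exact average for every $\Lambda<1$.

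No bound like Eq. (9) extends past $1$. Take equal all-to-all weights and a one-step kernel, with $h=1$ at the first step and $h=0$ afterwards. As $N\to\infty$, the law of large numbers gives mean activities $m_0=\tanh1$ and $m_{t+1}=\tanh(\zeta m_t)$, where $\zeta=z\Lambda$. The function $m_t$ vanishes to order $t$ at $\zeta=0$. A uniform bound on a complex neighborhood of $[0,\zeta_0]$ would force $m_t(\zeta_0)\to0$, by Vitali's theorem. For $\zeta_0>1$ the limit is positive.

## III. NETWORKS WITH MANY NEURONS

Both arguments above take absolute values of the weights. We now retain their signs, for Gaussian neurons.

### A. Correlation functions

**Result 3.** *For Gaussian neurons at the symmetric point and complex $z$ with $|z|g\le1/16$, there is a random complex symmetric matrix $G$, with $\|G\|\le16$ always, such that*

$$\langle e^{u\cdot s}\rangle=\mathbb E\,e^{u\cdot Gu/2}\quad\text{for all complex vectors }u.\tag{11}$$

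*Let $C=\langle ss^{\mathsf T}\rangle$ be the correlation matrix of all neurons at all times, and let $C_k$ be the sum of its diagrams with $k$ links. If $g<1/16$, then at $z=1$*

$$\Big\|C-\sum_{k=0}^KC_k\Big\|\le\frac{16\,(16g)^{K+1}}{1-16g}.\tag{12}$$

Here $\mathbb E$ is an average over an ordinary, positive probability distribution, although the weights in Eq. (4) are complex.

The second statement follows from the first. Equation (11) gives $C=\mathbb EG$, so $\|C(z)\|\le16$ on the disc $|z|\le1/(16g)$. By Eq. (4), $C(z)$ is entire, and Cauchy's estimate gives $\|C_k\|\le16(16g)^k$.

Similarly, Wick's formula bounds $|\langle\prod_{l=1}^{2m}u_l\cdot s\rangle|$ by $(2m-1)!!\,16^m\prod_l|u_l|$ on the disc. Correlations of every order therefore converge at the same rate.

The derivation of Eq. (11) uses two older ideas. One is to represent complex weights by positive distributions of complex variables [15,16]. The other is to write an interacting system as an average of Gaussian ones, as in random-walk representations and the loop vertex expansion [17,18]. Causality allows us to combine them one site at a time, with no normalizing determinant to control.

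We absorb $z$ into $J$ and set $R=4$. Only two properties of $J$ will be used: it is strictly lower triangular, and $\|J\|\le1/(4R)$.

### B. Adding one site

Suppose that Eq. (11) holds for the first $v-1$ sites with $\|G\|\le4R$. This is trivial when $v=1$. Let $J_v$ be the vector of weights onto site $v$, and put

$$a=J_v\cdot Gu,\qquad c=J_v\cdot GJ_v.$$

Since $|J_v|\le\|J\|$, we have $|c|\le1/(4R)$. Replacing $u$ by $u+\tau J_v$ in Eq. (11) and differentiating gives

$$\langle e^{u\cdot s}x_v^n\rangle=\mathbb E\big[e^{u\cdot Gu/2}H_n(a,c)\big],\qquad H_n(a,c)=\partial_\tau^ne^{a\tau+c\tau^2/2}\big|_{\tau=0}.$$

The conditional average of $e^{bs_v}$ is $F(x_v,b)=\cosh b+\phi(x_v)\sinh b$. Let $F_c(a,b)$ be obtained from the power series of $F(x,b)$ by replacing $x^n$ with $H_n(a,c)$. Then

$$\langle e^{u\cdot s+bs_v}\rangle=\mathbb E\big[e^{u\cdot Gu/2}F_c(a,b)\big].\tag{13}$$

For real $a$ and $c\ge0$, $H_n$ is the $n$th moment of a Gaussian with mean $a$ and variance $c$. The replacement adds Gaussian noise to the input, so

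$$F_c(a,b)=\cosh b+\phi\!\left(\frac a{\sqrt{1+c}}\right)\sinh b.\tag{14}$$

The Taylor coefficients of $\phi$ obey $\sum_n|\phi_n||x|^n\le|x|e^{|x|^2/2}$. The series for $F_c$ thus converges absolutely and locally uniformly for $|c|<1$. This justifies the exchange of sum and average in Eq. (13), and extends Eq. (14) to complex $a$ and $c$.

### C. One neuron as an average of Gaussians

We seek random numbers $\alpha,\beta,\gamma$ of modulus $R$ such that

$$F_c(a,b)=\mathbb E\exp\!\left(\tfrac12\alpha b^2+\gamma ab+\tfrac12\beta a^2\right).\tag{15}$$

Expand Eq. (14) as

$$F_c(a,b)=\sum_{p,q,r\ge0}m_{pqr}\frac{(b^2/2)^p\,(ab)^q\,(a^2/2)^r}{p!\,q!\,r!},$$

where $m_{000}=1$ and the other nonzero coefficients are

$$m_{p00}=\frac1{(2p-1)!!},\qquad m_{p1r}=\sqrt{\frac2\pi}\,\frac{(-1)^r(1+c)^{-r-1/2}}{(2r+1)\,(2p+1)!!}.$$

Equation (15) holds if $\mathbb E\,\alpha^p\gamma^q\beta^r=m_{pqr}$. Relative to the uniform distribution on $|\alpha|=|\beta|=|\gamma|=R$, the density

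$$\rho_c=1+2\operatorname{Re}\sum_{(p,q,r)\ne0}m_{pqr}\,\alpha^{-p}\gamma^{-q}\beta^{-r}\tag{16}$$

has these moments, by orthogonality of Fourier modes.

It remains to show that $\rho_c\ge0$ for $R=4$ and $|c|\le1/16$. With $\vartheta=\arg\alpha$, the terms with $q=0$ have real part at least

$$\tfrac14\cos\vartheta+\tfrac1{48}\cos2\vartheta-0.002\ \ge\ -\tfrac{11}{48}-0.002\ >\ -0.232.$$

The terms with $q=1$ have total modulus at most

$$\frac14\sqrt{\frac2\pi}\sqrt{\frac{16}{15}}\;\sum_p\frac{4^{-p}}{(2p+1)!!}\;\sum_r\frac{(4/15)^r}{2r+1}<\tfrac14(0.8)(1.04)(1.09)(1.13)<0.257.$$

Since $0.232+0.257<1/2$, the density is positive. It is also continuous in $c$.

Given $G$, draw $(\alpha,\beta,\gamma)$ from $\rho_c$. Equations (13) and (15) show that Eq. (11) holds for the first $v$ sites with the matrix

$$G'=\begin{pmatrix}G+\beta\,(GJ_v)(GJ_v)^{\mathsf T}&\gamma\,GJ_v\\ \gamma\,(GJ_v)^{\mathsf T}&\alpha\end{pmatrix}.\tag{17}$$

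### D. Summing the recurrent loops

To close the induction we must show that $\|G'\|\le4R$. Bounding each update separately would let errors accumulate, so we bound all of them together.

Collect the numbers used at the sites added so far into diagonal matrices $\hat\alpha,\hat\beta,\hat\gamma,\hat c$, and restrict $J$ to those sites. We claim that, for every vector $u$, there are vectors $a,b,k$ such that $y=G'u$ satisfies

$$y=\hat\gamma a+\hat\alpha b,\qquad k=\hat\beta a+\hat\gamma b,\qquad a=Jy-\hat ck,\qquad b=u+J^{\mathsf T}k.\tag{18}$$

This is also proved by induction on the number of sites. Write $u=(u',u_v)$ and $y=(y',y_v)$, and set

$$b_v=u_v,\qquad a_v=J_v\cdot Gu',\qquad k_v=\beta_va_v+\gamma_vb_v.$$

Equation (17) gives

$$y'=G(u'+k_vJ_v),\qquad y_v=\gamma_va_v+\alpha_vb_v.$$

In particular, $a_v=J_v\cdot y'-c_vk_v$. Since the last column of $J$ vanishes, these are the $v$th components of Eq. (18). The earlier components follow from the claim for $G$, applied to the vector $u'+k_vJ_v$. The extra term $k_vJ_v$ is exactly the contribution of site $v$ to $J^{\mathsf T}k$.

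Now let $M=\max(|y|,|k|)$. Both $\|J\|$ and $\|\hat c\|$ are at most $1/(4R)$, so Eq. (18) yields

$$M\le R\,(|a|+|b|)\le R\left(\frac{2M}{4R}+|u|+\frac{M}{4R}\right)=R|u|+\frac34M.$$

Hence $|G'u|\le M\le4R|u|$. This completes the induction and proves Result 3.

### E. Response to a transient stimulus

A stimulus breaks the symmetry, but it does not reduce the range of convergence if its energy $|h|^2=\sum_vh_v^2$ is finite.

**Result 4.** *For Gaussian neurons, let $g<g_1<1/16$ and $\lambda=\max\{1,\ |h|/\sqrt{1/256-g_1^2}\}$. After $K$ links, the error in the vector $\langle s\rangle$ has Euclidean length at most*

$$16\,e^{\lambda^2/4}\,\frac{(g/g_1)^{K+1}}{1-g/g_1}.\tag{19}$$

We use Griffiths' ghost spin [19]. Add an earliest site $s_0=\pm\lambda$, with equal probabilities, and connect it to site $v$ with weight $h_v/\lambda$. The two values of $s_0$ produce the stimulated network and its mirror image. Thus $\langle s_0s\rangle$ in the enlarged network equals $\lambda\langle s\rangle$ in the stimulated one. For $|z|g\le g_1$, the enlarged coupling matrix has norm at most $(g_1^2+|h|^2/\lambda^2)^{1/2}\le1/16$.

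The generating function of the ghost is

$$\cosh\lambda b=\int e^{\alpha b^2/2}\,\nu(d\alpha),$$

where $\nu$ is the complex measure on $|\alpha|=4$ with density $\sum_p(\lambda^2/\alpha)^p/(2p-1)!!$. Its total variation is at most $e^{\lambda^2/4}$, because $(2p-1)!!\ge p!$.

Start the induction with this $\alpha$ and with $\beta=\gamma=0$. Every later step is unchanged. We obtain $|\langle s\rangle|\le16e^{\lambda^2/4}$ for $|z|g\le g_1$, and Cauchy's estimate gives Eq. (19). The spike probabilities are $(1+\langle s_v\rangle)/2$, and the mean membrane potentials follow from Eq. (1).

### F. Equivalent networks

Reference [1] argued that a large network can be replaced by a small neighborhood of the recorded neurons. We can now bound the error at the symmetric point.

Suppose two Gaussian networks both have coupling at most $g<1/16$, and agree on all synapses within $L$ links upstream of neurons $i$ and $j$. Their diagrams agree through order $L$. By Result 3 and the Schwarz lemma, the correlations of $i$ and $j$ in the two networks differ by at most $32(16g)^{L+1}$.

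Also, each round of Eq. (7) replaces one factor by an odd number of factors, and cancellations remove pairs. A diagram for $\langle s_vs_{v'}\rangle$ must therefore connect $v$ to $v'$. Neurons separated by $L$ synapses, ignoring direction, have correlation at most $16(16g)^L$ in modulus.

## IV. APPLICATIONS TO BIOLOGICAL NETWORKS

The spectral criterion matters most when each neuron has many inputs of both signs. For independent Gaussian weights of mean zero and variance $w_0^2/N$, the norm $\|w\|$ tends to $2w_0$, while $\Lambda$ grows as $\sqrt N$. The exact series then converges for $w_0<\sigma/16$ in arbitrarily large networks. The usual stability criterion, $\phi'(0)\Lambda<1$, requires approximately $w_0<\pi\sigma/\sqrt N$, which is more restrictive beyond about 2500 inputs.

Randomness plays no part in Result 3, so it applies equally to a measured or learned weight matrix. Since Eq. (12) is uniform, the large-network limit of $C$ may be taken order by order whenever the coefficients have limits.

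The result has three limitations.

1. **The constant is not optimized.** The Appendix shows that $1/16$ cannot be raised above $1$. Networks with large mean weights, which can arise from separate excitatory and inhibitory populations, also have large $\|w\|$ and are not covered.
2. **Some centering is necessary.** A neuron with $M$ inputs of weight $M^{-1/2}$ and common nonzero mean has a first-order coefficient proportional to $\sqrt M$. Arbitrary sustained inputs are therefore covered only by Result 2.
3. **Other firing rates are only partly treated.** The Appendix allows any baseline rate for neurons arranged in push–pull pairs. We have not proved the spectral criterion for general networks held homeostatically at rates other than $1/2$.

In summary, the loop expansion can be made exact, with an explicit error bound at every order. With Gaussian noise, its convergence at the symmetric point is controlled by the spectral norm of the weights, however large their absolute sum may be.

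## APPENDIX: SPIKE PROBABILITY FUNCTIONS

### 1. General symmetric units

Let a site with input $x$ produce $s\in[-1,1]$ with distribution $\pi(\cdot|x)$. Assume that reversing the sign of $x$ reverses that of $s$, and that

$$\pi(\cdot|x)=\sum_n\pi_nx^n,\qquad\|\pi_n\|_{\rm TV}\le\frac{B^n}{\sqrt{n!}}.\tag{A1}$$

Different sites may have different distributions.

**Result 5.** *Under (A1), Eq. (11) holds with $\|G\|\le36$ whenever $|z|g\le1/(36B)$. Consequently, $\|C_k\|\le36(36Bg)^k$.*

Rescale the input so that $B=1$, and take $R=9$. Only the properties of $F_c$ need to be checked again. We now have $F_c(a,b)=\sum_na^n\int e^{bs}\pi_n^c(ds)$, where

$$\pi_n^c=\sum_{l\ge0}\frac{(n+2l)!}{n!\,l!}\left(\frac c2\right)^l\pi_{n+2l}.$$

The inequalities $(n+2l)!\le2^{n+2l}n!\,(2l)!$ and $(2l)!\le4^l\,l!^2$ give absolute convergence for $|c|\le1/36$, with

$$\|\pi_n^c\|_{\rm TV}\le\frac{\kappa\,2^{n/2}}{\sqrt{n!}},\qquad\kappa=\frac{18}{17}.$$

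By symmetry, $F_c$ contains only terms of even total degree. Also $F_c(a,0)=1$. We may thus take $m_{000}=1$, with the other nonzero moments

$$m_{p0r}=\frac{2^rr!}{(2p-1)!!}\int s^{2p}\,d\pi_{2r}^c\quad(p\ge1),\qquad m_{p1r}=\frac{2^rr!}{(2p+1)!!}\int s^{2p+1}\,d\pi_{2r+1}^c.$$

Since $2^rr!\le2^{r/2}\sqrt{(2r)!}$ and $2^rr!\le\sqrt{(2r+1)!}$, these satisfy $|m_{p0r}|\le\kappa3^r$ and $|m_{p1r}|\le\sqrt2\,\kappa2^r$. The sum in Eq. (16) has modulus at most

$$\kappa\left(\frac18\cdot\frac32+\frac{\sqrt2}{8}\cdot\frac97\right)<\frac12.$$

The density is positive, and the induction of Section III proves the result.

Two examples satisfy (A1):

- **Noisy rate units.** Let $s=\chi(x+\xi)$, with $\xi$ standard Gaussian and $\chi$ any odd measurable function into $[-1,1]$, such as $\tanh$. Expanding the likelihood ratio $e^{x\xi-x^2/2}$ in Hermite polynomials gives $\|\pi_n\|_{\rm TV}\le\mathbb E|\mathrm{He}_n(\xi)|/n!\le1/\sqrt{n!}$. Hence $B=1$.
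- **Push–pull pairs.** Let two Gaussian neurons receive inputs $h_0\pm x$ and transmit $s=S^+-S^-$. The same argument gives $B=\sqrt2$ for every baseline $h_0$.

### 2. Necessity

**Result 6.** *Consider binary neurons at the symmetric point, with $\phi$ odd and real analytic, and with Taylor coefficients $\phi_n$. Constants $A_0$ and $g_0>0$ with $\|C_k\|\le A_0(g/g_0)^k$ for all networks exist if and only if $|\phi_n|\le B^n/\sqrt{n!}$ for some $B$.*

Sufficiency is Result 5. For necessity, use a one-step kernel. Let neuron $0$ receive coupling $\delta\in(0,1)$ from neuron $1$, and coupling $\sqrt{(1-\delta^2)/M}$ from each of $M$ others. These presynaptic neurons receive no input, so $g=1$. If $Z_M$ is a sum of $M$ independent signs divided by $\sqrt M$, then

$$\langle s_0(t)s_1(t-1)\rangle=\mathbb E\,\phi\big(z\delta+z\sqrt{1-\delta^2}\,Z_M\big).\tag{A2}$$

Take $\delta=1/\sqrt2$ and let $M\to\infty$. For odd $n$, the coefficient of $z^n$ tends to $\phi_n2^{-n/2}\,\mathbb E(1+\xi)^n$, and

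$$\mathbb E(1+\xi)^n\ge n\,\mathbb E\xi^{n-1}=n!!\ge\sqrt{n!}.$$

The assumed bound forces $|\phi_n|\le A_0(\sqrt2/g_0)^n/\sqrt{n!}$, as required.

The logistic function fails this test. With $\delta=1/\sqrt2$, the nearest poles of Eq. (A2) lie at $|z|=\pi/[\sqrt2(1+\sqrt M)]$, so its radius of convergence tends to zero.

For the Gaussian function, the coefficients of Eq. (A2) tend to those of $\phi\big(z\delta/\sqrt{1+(1-\delta^2)z^2}\big)$. This function is singular at $|z|=(1-\delta^2)^{-1/2}$. Letting $\delta\to0$ shows that $g_0\le1$, so the criterion of Result 3 is within a factor of 16 of the best possible.
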